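\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\one}{\mathbf{1}_n}
\newcommand{\X}{\mathbf{X}_n}

\title{A Short Proof of the Optimality of Exact Maximum Likelihood\\ for General Gaussian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Takabatake, Yu and Zhang (2025) established consistency and asymptotic normality of the exact maximum likelihood estimator (MLE), together with local asymptotic normality (LAN), for stationary Gaussian processes with an unknown mean and any memory exponent in $(-\infty,1)$. This paper gives a short proof of all three results. A Hellinger bound for the differenced data places the MLE within $n^{-1/2}\log n$ of the truth. An elementary inequality for polynomials then controls every matrix in the local expansion of the likelihood. We need no approximation theorem for products of Toeplitz matrices and no uniform law of large numbers. The only results quoted from time series analysis are Szeg\H{o}'s first limit theorem, for a fixed spectral density, and the partial autocorrelations of fractional noise. The proof also removes all smoothness conditions in the frequency variable.
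\end{abstract}

\section{Introduction}

Stationary Gaussian processes whose spectral density behaves like $|\omega|^{-\alpha}$ near the origin are standard models in economics, finance and hydrology. Positive $\alpha$ gives long memory, as in the ARFIMA model of \citet{Hosking}. Negative $\alpha$ gives anti-persistence, as in the increments of rough volatility \citep{GJR}. In practice neither the sign of $\alpha$ nor the mean is known, and a likelihood theory should allow for both.

Such a theory was built in stages. \citet{Hannan} treated short memory, \citet{Dahlhaus} long memory, and \citet{LRR} the whole range $\alpha<1$. In the last two papers the mean is replaced by a preliminary estimate. \citet{CGLL} proved the LAN property for centered processes, and \citet{CM} extended it to triangular arrays. For the mean, \citet{Adenstedt} found the asymptotic variance of the best linear unbiased estimator; see \citet{Ginovyan} for a survey. Finally, \citet{TYZ}, hereafter TYZ, maximized the likelihood over all parameters at once, and obtained the joint limit law of the estimator and the LAN property of the full model.

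The proofs known to us that cover the whole range of $\alpha$ rest on a uniform approximation of traces of products of Toeplitz matrices and their inverses. That approximation is hard, and TYZ note that its original proof needed repair. We show that the theorems of TYZ can be proved without it.

The argument has three parts. First, we locate the MLE without computing any limit of the likelihood. Differencing the data removes the mean and makes all the spectral densities bounded. The Gaussian formula for the Hellinger affinity and a union bound then give the rate $n^{-1/2}\log n$. Second, at that distance from the truth only rough matrix bounds are needed. They all follow from
\begin{equation}\label{eq:intro}
\Tr\bigl|\Sigma_n(f)^{-1/2}\Sigma_n(hf)\Sigma_n(f)^{-1/2}\bigr|^q\le Cn\int_{-\pi}^{\pi}|h(\omega)|^q|\omega|^{-a}\dd\omega,\qquad q\ge1,
\end{equation}
where $f$ is the true spectral density, $\Sigma_n(f)$ is its Toeplitz matrix, and $a<1$. We prove \eqref{eq:intro} by bounding the coefficients of a polynomial by its $L^1$ norm. Third, the case $q=2$ reduces the convergence of the Fisher information to bounded $h$, where it follows by comparing two Toeplitz determinants.

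Section~\ref{sec:main} states the theorems and compares the proof with earlier ones. Section~\ref{sec:ex} gives two examples and Section~\ref{sec:con} concludes. Appendix~\ref{app:A} proves the theorems, using three deterministic lemmas that are proved in Appendix~\ref{app:B}.

\section{Exact MLE and Asymptotic Properties}\label{sec:main}

\subsection{Notation and Exact MLE}

Let $\Theta_\xi\subset\R^{p-1}$ be bounded and convex with nonempty interior, and put $\Theta=\Theta_\xi\times(0,\infty)$. We write $\theta=(\xi,\sigma)\in\Theta$, $\vartheta=(\theta,\mu)\in\Theta\times\R$ and $\partial_j=\partial/\partial\theta_j$. Integrals are over $\omega\in[-\pi,\pi]$. The Euclidean, operator and Frobenius norms are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$.

For a real, even, integrable $f$, let $\Sigma_n(f)$ be the $n\times n$ matrix with entries $\int e^{i(j-k)\omega}f(\omega)\dd\omega$. For $x\in\R^n$,
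\begin{equation}\label{eq:form}
x^\top\Sigma_n(f)x=\int|P_x(e^{i\omega})|^2f(\omega)\dd\omega,\qquad P_x(z):=\sum_{j=1}^nx_jz^{j-1}.
\end{equation}
When $f>0$ almost everywhere, we set
\begin{equation}\label{eq:vn}
v_n(f):=\min\{x^\top\Sigma_n(f)x:\ x^\top\one=1\}=\bigl(\one^\top\Sigma_n(f)^{-1}\one\bigr)^{-1},
\end{equation}
where $\one$ is the vector of ones.

Under $\P^n_\vartheta$, the sample $\X=(X_1,\dots,X_n)^\top$ is Gaussian with mean $\mu\one$ and covariance $\Sigma_n(s_\theta)$, where $s_\theta=\sigma^2s_\xi$. Let $\ell_n(\vartheta)$ be the log-likelihood. For fixed $\xi$ it is maximized at
\[
\mu_n(\xi)=v_n(s_\xi)\,\one^\top\Sigma_n(s_\xi)^{-1}\X,\qquad
\bar\sigma_n^2(\xi)=\frac1n(\X-\mu_n(\xi)\one)^\top\Sigma_n(s_\xi)^{-1}(\X-\mu_n(\xi)\one).
\]
Put $\bar\ell_n(\xi)=\ell_n(\xi,\bar\sigma_n(\xi),\mu_n(\xi))$. The \emph{exact MLE} is
\[
\widehat\vartheta_n=(\widehat\theta_n,\widehat\mu_n)=\bigl(\widehat\xi_n,\bar\sigma_n(\widehat\xi_n),\mu_n(\widehat\xi_n)\bigr),
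\]
where $\widehat\xi_n$ is any measurable maximizer of $\bar\ell_n$ over $\Theta_\xi$. We shall see that a maximizer exists with probability tending to one. Where none exists, the estimator may be defined arbitrarily.

\subsection{Consistency and Asymptotic Normality of Exact MLE}

\begin{assumption}\label{A1}
\begin{enumerate}
\item[(1)] Each $s_\xi$ is even and integrable. For $\omega\ne0$, the map $\xi\mapsto s_\xi(\omega)$ is continuous on $\Theta_\xi$ and three times continuously differentiable in its interior.
\item[(2)] If $\theta_k,\theta\in\Theta$ and $s_{\theta_k}\to s_\theta$ almost everywhere, then $\theta_k\to\theta$.
\item[(3)] There is a continuous $\alpha_X:\Theta_\xi\to(-\infty,1)$ with the following property. For each $\iota>0$ there are $c_\iota,C_\iota>0$ such that, for all $\xi$, all $0<|\omega|\le\pi$, and each partial derivative $\partial^k$ in $\xi$ of order $k\le3$,
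\[
c_\iota|\omega|^{-\alpha_X(\xi)+\iota}\le s_\xi(\omega)\le C_\iota|\omega|^{-\alpha_X(\xi)-\iota},\qquad
|\partial^ks_\xi(\omega)|\le C_\iota|\omega|^{-\alpha_X(\xi)-\iota}.
\]
\end{enumerate}
\end{assumption}

Parts (1) and (3) are the conditions of TYZ, stated at $\sigma=1$ and with all requirements on derivatives in $\omega$ deleted. For compact $\Theta_\xi$, a subsequence argument shows that part (2) is equivalent to their identifiability condition, namely that distinct parameters give distinct spectral densities. Remark~\ref{rem:id} discusses the noncompact case.

\begin{assumption}\label{A2}
The matrix $\mathcal F_p(\theta):=\bigl(\frac1{4\pi}\int\partial_j\log s_\theta\,\partial_k\log s_\theta\dd\omega\bigr)_{j,k=1}^p$ is invertible at each interior point $\theta$.
\end{assumption}

The three theorems below are Theorems 2.1--2.3 of TYZ. In each, $\vartheta$ is an interior point of $\Theta\times\R$ and limits are taken under $\P_\vartheta^n$ as $n\to\infty$.

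\begin{theorem}\label{T1}
Under Assumptions~\ref{A1} and~\ref{A2}, $\widehat\theta_n$ is consistent and $\sqrt n(\widehat\theta_n-\theta)\to\mathcal N(0,\mathcal F_p(\theta)^{-1})$ in law.
\end{theorem}

The rate for the mean requires the exact order of the spectral density at zero.

\begin{assumption}\label{A3}
For each $\xi$ there is $c_X(\xi)>0$ such that $s_\xi(\omega)\sim c_X(\xi)|\omega|^{-\alpha_X(\xi)}$ as $\omega\to0$.
\end{assumption}

With $\alpha=\alpha_X(\xi)$ and $B$ the beta function, define
\[
\kappa(\theta)=\frac{B(1-\alpha/2,1-\alpha/2)}{2\pi\sigma^2c_X(\xi)\Gamma(1-\alpha)},\qquad
\mathcal I(\theta)=\diag\bigl(\mathcal F_p(\theta),\kappa(\theta)\bigr),\qquad
\Phi_n=\diag\bigl(n^{-1/2}I_p,\,n^{-(1-\alpha)/2}\bigr).
\]
The normalized score is $\zeta_n=\Phi_n\partial_\vartheta\ell_n(\vartheta)$, and the observed information is $\mathcal I_n=-\Phi_n\partial^2_\vartheta\ell_n(\vartheta)\Phi_n$.

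\begin{theorem}\label{T2}
Under Assumptions~\ref{A1}--\ref{A3},
\[
\Phi_n^{-1}(\widehat\vartheta_n-\vartheta)=\mathcal I_n^{-1}1_{\{\det\mathcal I_n>0\}}\zeta_n+o_\P(1)\to\mathcal N(0,\mathcal I(\theta)^{-1})\quad\text{in law}.
\]
\end{theorem}

\begin{remark}
The last entry of $\mathcal I(\theta)$ is misprinted in TYZ. The value $\kappa(\theta)$ is the reciprocal of the variance in their Proposition A.1, and it equals $\sigma^{-2}$ for white noise, as it must.
\end{remark}

\begin{remark}\label{rem:id}
TYZ introduce $\Theta_\xi$ as a domain with compact closure and later use its compactness. Our formulation covers every compact convex $\Theta_\xi$ under their identifiability condition. It also covers open sets on which $\alpha_X$ approaches $1$.

On an open set, injectivity alone does not give consistency, so part (2) cannot be weakened to it. Take
\[
s_\xi(\omega)=\exp(\sin\xi\cos\omega+\sin2\xi\cos2\omega),\qquad \xi\in(-\pi,\pi),
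\]
with true value $\xi=0$. This family is injective and satisfies all the other assumptions, but its two ends join into a second smooth arc through $s_0$. Apply Appendix~\ref{app:A} to each arc, and Proposition~\ref{P2} to the family in which both cosine coefficients are free. The maximal log-likelihoods on the two arcs differ in the limit by $(N_1^2-N_2^2)/2$, where $N_1,N_2$ are jointly normal, standard, and have correlation $3/5$. The wrong arc therefore wins with probability tending to $1/2$.
\end{remark}

\subsection{LAN Property and Asymptotic Efficiency}

\begin{theorem}\label{T3}
Under Assumptions~\ref{A1}(1), \ref{A1}(3), \ref{A2} and~\ref{A3}, $\zeta_n\to\mathcal N(0,\mathcal I(\theta))$ in law and, for every $R>0$,
\[
\sup_{|u|\le R}\Bigl|\log\frac{\mathrm d\P^n_{\vartheta+\Phi_nu}}{\mathrm d\P^n_\vartheta}-u^\top\zeta_n+\frac12u^\top\mathcal I(\theta)u\Bigr|=o_\P(1).
\]
\end{theorem}

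Theorems~\ref{T2} and~\ref{T3} show that the exact MLE is asymptotically efficient in the sense of H\'ajek and Le Cam \citep[Chapter II]{IH}. The convergence of risks for unbounded losses, which TYZ state as a corollary, is a separate question of uniform integrability that we do not address.

\subsection{Comparison with Earlier Proofs}

The closest proofs are those of TYZ, \citet{LRR} and \citet{CGLL}. The table lists the tools in TYZ and what replaces them here.

\begin{center}\small
\begin{tabular}{p{2.7cm}p{7.4cm}p{4.9cm}}
\hline
Task & TYZ & This paper\\ \hline
Consistency & Uniform Szeg\H{o} theorem, uniform trace approximation, Sobolev and cumulant bounds, and a separate argument where the limit criterion diverges & One affinity bound and a union bound (Proposition~\ref{P1})\\[2pt]
Matrix norms & Quoted from Dahlhaus and Lieberman et al. & Lemma~\ref{L1}\\[2pt]
Information & Trace approximation, uniformly in $\xi$ & One trace at one point (Lemma~\ref{L2})\\[2pt]
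Unknown mean & Moments of three derivatives of $\mu_n(\xi)$, and Adenstedt's theorem & One extra coordinate in the Taylor expansion, and Lemma~\ref{L3}\\ \hline
\end{tabular}
\end{center}

The individual devices are classical. Bounding likelihood ratios by Hellinger affinities on a net goes back to \citet{LeCam} and \citet{IH}, and \citet{RCL} use related testing bounds for long-memory processes. The likelihood of the differences is the restricted likelihood of \citet{Harville}. Our Taylor expansion follows the outline of \citet{CGLL}.

The polynomial inequality in Lemma~\ref{L1} is of Nikol'skii type. Proving such inequalities by taking powers is a textbook device \citep[Chapter 4]{DL}, and \citet{Erdelyi} treats general exponents. The use of Jensen's inequality on eigenvalues is due to \citet{Berezin}. Extracting eigenvalue moments from determinants is Szeg\H{o}'s method \citep{GS}. In a fixed-domain problem, \citet{SW} also pass from eigenvalue distributions to traces by truncation, with different bounds. Lemma~\ref{L3} is the theorem of \citet{Adenstedt}, which we reprove by the usual localization of Christoffel functions \citep[see][]{MNT}. Our contribution is the observation that \eqref{eq:intro}, together with a preliminary rate obtained from the differenced data, is all that the theorems need.

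\section{Examples}\label{sec:ex}

\subsection{Fractional Noise}
Let $s_d(\omega)=(2\pi)^{-1}|1-e^{i\omega}|^{-2d}$ with $d\in(d_-,1/2)$, where $d_-$ is finite and may be below $-1/2$. Then $\alpha_X=2d$ and $c_X=1/(2\pi)$. Assumption~\ref{A1}(2) holds because the values of $\log s_\theta$ at two frequencies in $(0,\pi)$ determine $(d,\log\sigma)$ affinely. The information matrix for $(d,\sigma,\mu)$ is
\[
\mathcal I(\theta)=\diag\Bigl(\frac{\pi^2}6,\ \frac2{\sigma^2},\ \frac{B(1-d,1-d)}{\sigma^2\Gamma(1-2d)}\Bigr).
\]

\subsection{A Spectral Density with a Jump}
Multiply $s_d(\omega)$ by $\exp(\eta1_{\{|\omega|>1\}})$, where $\eta$ is an unknown parameter in a bounded interval. The functions $1$, $\log|1-e^{i\omega}|$ and $1_{\{|\omega|>1\}}$ are linearly independent, so all our assumptions hold. The differentiability condition of TYZ fails for $\eta\neq0$.

\section{Conclusion}\label{sec:con}

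The first-order theory of the exact Gaussian MLE does not depend on fine asymptotics of inverse Toeplitz matrices. A global Hellinger bound and the eigenvalue inequality \eqref{eq:intro} reduce it to a Taylor expansion at the true parameter. The same proof applies to long memory, short memory, anti-persistence and noninvertibility.

\begin{thebibliography}{99}\small
\bibitem[Adenstedt(1974)]{Adenstedt} Adenstedt, R.~K. (1974). On large-sample estimation for the mean of a stationary random sequence. \emph{Ann. Statist.} 2, 1095--1107.
\bibitem[Berezin(1972)]{Berezin} Berezin, F.~A. (1972). Covariant and contravariant symbols of operators. \emph{Math. USSR Izv.} 6, 1117--1151.
\bibitem[Chong and Mies(2025)]{CM} Chong, C.~H. and F.~Mies (2025). Likelihood asymptotics of stationary Gaussian arrays. arXiv:2502.09229.
\bibitem[Cohen et~al.(2013)]{CGLL} Cohen, S., F.~Gamboa, C.~Lacaux and J.-M. Loubes (2013). LAN property for some fractional type Brownian motion. \emph{ALEA} 10, 91--106.
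\bibitem[Dahlhaus(1989)]{Dahlhaus} Dahlhaus, R. (1989). Efficient parameter estimation for self-similar processes. \emph{Ann. Statist.} 17, 1749--1766. Correction: 34 (2006), 1045--1047.
\bibitem[DeVore and Lorentz(1993)]{DL} DeVore, R.~A. and G.~G. Lorentz (1993). \emph{Constructive Approximation}. Springer.
\bibitem[Erd\'elyi(1991)]{Erdelyi} Erd\'elyi, T. (1991). Nikolskii-type inequalities for generalized polynomials and zeros of orthogonal polynomials. \emph{J. Approx. Theory} 67, 80--92.
\bibitem[Gatheral et~al.(2018)]{GJR} Gatheral, J., T.~Jaisson and M.~Rosenbaum (2018). Volatility is rough. \emph{Quant. Finance} 18, 933--949.
\bibitem[Ginovyan(2026)]{Ginovyan} Ginovyan, M.~S. (2026). Asymptotic behavior of the variance of the BLUE for the mean of stationary processes. arXiv:2604.17705.
\bibitem[Grenander and Szeg\H{o}(1958)]{GS} Grenander, U. and G.~Szeg\H{o} (1958). \emph{Toeplitz Forms and Their Applications}. University of California Press.
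\bibitem[Hannan(1973)]{Hannan} Hannan, E.~J. (1973). The asymptotic theory of linear time-series models. \emph{J. Appl. Probab.} 10, 130--145.
\bibitem[Harville(1974)]{Harville} Harville, D.~A. (1974). Bayesian inference for variance components using only error contrasts. \emph{Biometrika} 61, 383--385.
\bibitem[Hosking(1981)]{Hosking} Hosking, J.~R.~M. (1981). Fractional differencing. \emph{Biometrika} 68, 165--176.
\bibitem[Ibragimov and Has'minskii(1981)]{IH} Ibragimov, I.~A. and R.~Z. Has'minskii (1981). \emph{Statistical Estimation: Asymptotic Theory}. Springer.
\bibitem[Le~Cam(1973)]{LeCam} Le~Cam, L. (1973). Convergence of estimates under dimensionality restrictions. \emph{Ann. Statist.} 1, 38--53.
\bibitem[Lieberman et~al.(2012)]{LRR} Lieberman, O., R.~Rosemarin and J.~Rousseau (2012). Asymptotic theory for maximum likelihood estimation of the memory parameter in stationary Gaussian processes. \emph{Econometric Theory} 28, 457--470.
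\bibitem[M\'at\'e et~al.(1991)]{MNT} M\'at\'e, A., P.~Nevai and V.~Totik (1991). Szeg\H{o}'s extremum problem on the unit circle. \emph{Ann. of Math.} 134, 433--453.
\bibitem[Rousseau et~al.(2012)]{RCL} Rousseau, J., N.~Chopin and B.~Liseo (2012). Bayesian nonparametric estimation of the spectral density of a long or intermediate memory Gaussian process. \emph{Ann. Statist.} 40, 964--995.
\bibitem[Simas and Wallin(2026)]{SW} Simas, A.~B. and J.~Wallin (2026). Local asymptotic normality for spectral-tail likelihoods under fixed-domain sampling. arXiv:2610.09105.
\bibitem[Takabatake et~al.(2025)]{TYZ} Takabatake, T., J.~Yu and C.~Zhang (2025). Optimal estimation for general Gaussian processes. arXiv:2509.04987.
\end{thebibliography}

\appendix
\section{Appendix: Proof of Theorems}\label{app:A}

Denote the true value by $\vartheta_0=(\theta_0,\mu_0)$, with $\theta_0=(\xi_0,\sigma_0)$, and let $\P$ and $\E$ refer to it. Put $f=s_{\theta_0}$ and $\alpha=\alpha_X(\xi_0)$. For real even $h$ with $hf$ integrable, define the symmetric matrix
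\[
A_n(h):=\Sigma_n(f)^{-1/2}\Sigma_n(hf)\Sigma_n(f)^{-1/2}.
\]
The letters $c,C$ denote positive constants that may depend on the model and on $\vartheta_0$, but not on $n$, on the data or on the running parameter. Throughout, $n$ is large.

\subsection{Proof of Consistency in Theorem~\ref{T1}}

\begin{proposition}\label{P1}
Let $r_n=n^{-1/2}\log n$. Under Assumptions~\ref{A1} and~\ref{A2}, with probability tending to one, every $\xi\in\Theta_\xi$ with $\bar\ell_n(\xi)\ge\bar\ell_n(\xi_0)$ satisfies $|(\xi,\bar\sigma_n(\xi))-\theta_0|<r_n$.
\end{proposition}

Since $\bar\ell_n$ is continuous on a closed ball around $\xi_0$, it follows that, with probability tending to one, $\widehat\xi_n$ exists and $|\widehat\theta_n-\theta_0|<r_n$. In particular $\widehat\theta_n$ is consistent.

\begin{proof}
\textbf{Step 1: differencing.} The vector $Y=(X_{j+1}-X_j)_{j=1}^{n-1}$ is centered, with covariance
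\[
G_\theta=\sigma^2G_\xi=\Sigma_{n-1}(g_\theta),\qquad g_\theta=\sigma^2g_\xi=|1-e^{i\omega}|^2s_\theta.
\]
Let $q_\theta$ be its density. The map $\X\mapsto(X_1,Y)$ has Jacobian one. Given $Y$, the variable $X_1$ is normal with mean $\mu$ plus a linear function of $Y$. Its conditional variance is $v_n(s_\theta)$, because the variables $X_1-y^\top Y$ are exactly the variables $x^\top\X$ with $x^\top\one=1$. Hence
\begin{equation}\label{eq:reml}
\max_\mu e^{\ell_n(\theta,\mu)}=\frac{q_\theta(Y)}{\sqrt{2\pi v_n(s_\theta)}},\qquad\text{and so}\qquad\bar\sigma_n^2(\xi)=\frac1nY^\top G_\xi^{-1}Y.
\end{equation}

We record some rough bounds. By Assumption~\ref{A1}(3), $\log s_\xi(1/2)$ has a bounded gradient, so it is bounded on $\Theta_\xi$. Since $s_\xi(1/2)\le C2^{\alpha_X(\xi)}$, the number $b:=1-\inf\alpha_X>0$ is finite. Taking $\iota=1$ in the same assumption gives
\begin{equation}\label{eq:g}
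s_\xi\ge c|\omega|^b,\qquad c|\omega|^{b+2}\le g_\xi\le C,\qquad|\partial_jg_\xi|\le C.
\end{equation}
On the unit circle $|P_x|^2\le n|x|^2$, so $\int_{|\omega|>1/n}|P_x|^2\dd\omega\ge(2\pi-2)|x|^2$. By \eqref{eq:form}, $\Sigma_n(|\omega|^r)\ge n^{-r}I$ for every $r\ge0$. Moreover $x^\top\one=1$ implies $|x|^2\ge1/n$. Therefore
\begin{equation}\label{eq:rough}
cn^{-b-2}I\le G_\xi\le CI,\qquad\|\partial_jG_\xi\|\le C,\qquad v_n(s_\xi)\ge cn^{-b-1},\qquad v_n(f)\le C.
\end{equation}

\textbf{Step 2: finitely many lags identify $\theta_0$.} Let $\gamma_k(\theta)=\int e^{ik\omega}g_\theta\dd\omega$. We claim that there is an integer $m\geq1$ such that
\begin{equation}\label{eq:sep}
\max_{0\le k\le m}|\gamma_k(\theta)-\gamma_k(\theta_0)|\ge\frac{1+\sigma^2}m\min\{1,|\theta-\theta_0|\}\qquad\text{for all }\theta\in\Theta.
\end{equation}
Otherwise, for each $m$ some $\theta_m\ne\theta_0$ violates \eqref{eq:sep}. As $\gamma_0(\theta)\ge c\sigma^2$, the lag $k=0$ shows that $\sigma_m$ is bounded. Pass to a subsequence along which $\theta_m$ converges in $\R^p$ and $(\theta_m-\theta_0)/|\theta_m-\theta_0|\to\eta$.

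By \eqref{eq:g} and convexity, $\theta\mapsto g_\theta$ is Lipschitz in the supremum norm on bounded subsets of $\Theta$. So $g_{\theta_m}$ converges uniformly. Its limit has the Fourier coefficients $\gamma_k(\theta_0)$, and thus equals $g_{\theta_0}$ almost everywhere. Assumption~\ref{A1}(2) now gives $\theta_m\to\theta_0$. Dividing the violated inequality by $|\theta_m-\theta_0|$, we obtain $\eta^\top\partial_\theta\gamma_k(\theta_0)=0$ for every $k$. Then $\eta^\top\partial_\theta s_{\theta_0}=0$ almost everywhere, so $\eta^\top\mathcal F_p(\theta_0)\eta=0$ with $|\eta|=1$. This contradicts Assumption~\ref{A2}.

\textbf{Step 3: the affinity.} Put $S=G_\theta+G_{\theta_0}$ and $N=S^{-1/2}(G_\theta-G_{\theta_0})S^{-1/2}$. Then $S^{-1/2}G_\theta S^{-1/2}=(I+N)/2$ and $S^{-1/2}G_{\theta_0}S^{-1/2}=(I-N)/2$. A Gaussian integral gives
\[
\E\sqrt{\frac{q_\theta(Y)}{q_{\theta_0}(Y)}}=\frac{(\det G_\theta\det G_{\theta_0})^{1/4}}{\det(S/2)^{1/2}}=\det(I-N^2)^{1/4}\le e^{-\|N\|_F^2/4}.
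\]
We have $\|N\|_F\ge\|G_\theta-G_{\theta_0}\|_F/\|S\|$ and $\|S\|\le C(1+\sigma^2)$. Each lag $k\le m$ occupies at least $n/2$ entries of $G_\theta-G_{\theta_0}$. By \eqref{eq:sep},
\begin{equation}\label{eq:aff}
\E\sqrt{q_\theta(Y)/q_{\theta_0}(Y)}\le\exp\bigl(-cn\min\{1,|\theta-\theta_0|^2\}\bigr)\qquad\text{for all }\theta\in\Theta.
\end{equation}

\textbf{Step 4: a net.} Let $E_n=\{1\le Y^\top G_{\theta_0}^{-1}Y\le n^2\}$. The quadratic form is $\chi^2_{n-1}$, so $\P(E_n)\to1$. On $E_n$ we have $cn^{-b-2}\le|Y|^2\le Cn^2$. By \eqref{eq:reml} and \eqref{eq:rough}, there is a constant $K$ such that, on $E_n$ and for all $\xi$, the point $\theta=(\xi,\bar\sigma_n(\xi))$ satisfies
\[
\theta\in R_n:=\Theta_\xi\times[n^{-K},n^K]\qquad\text{and}\qquad v_n(s_\theta)/v_n(f)\ge n^{-2K}.
\]
If also $\bar\ell_n(\xi)\ge\bar\ell_n(\xi_0)$, then $\max_\mu\ell_n(\theta,\mu)\ge\max_\mu\ell_n(\theta_0,\mu)$, and \eqref{eq:reml} gives $q_\theta(Y)/q_{\theta_0}(Y)\ge n^{-K}$.

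Next,
\[
2\partial_j\log q_\theta(Y)=Y^\top G_\theta^{-1}(\partial_jG_\theta)G_\theta^{-1}Y-\Tr(G_\theta^{-1}\partial_jG_\theta).
\]
By \eqref{eq:rough}, there is a constant $K'$ such that, on $E_n$, the function $\theta\mapsto\log q_\theta(Y)$ is $n^{K'}$-Lipschitz on the convex set $R_n$. Let $\mathcal T_n$ be a maximal $n^{-K'}$-separated subset of $\{\theta\in R_n:|\theta-\theta_0|\ge r_n\}$. It is nonrandom and has at most $n^C$ points.

If $E_n$ occurs and the conclusion of the proposition fails, then $q_\theta(Y)/q_{\theta_0}(Y)\ge n^{-K}/e$ for some $\theta\in\mathcal T_n$. By Markov's inequality and \eqref{eq:aff}, this has probability at most
\[
n^C(en^K)^{1/2}\exp(-c\log^2n)\to0.\qedhere
\]
\end{proof}

\subsection{Proof of Asymptotic Normality in Theorem~\ref{T1}}

We scale the mean by its exact information, so that Assumption~\ref{A3} is not yet needed. Set
\[
\Psi_n=\diag\bigl(n^{-1/2}I_p,\,v_n(f)^{1/2}\bigr),\qquad\Lambda_n(u)=\ell_n(\vartheta_0+\Psi_nu)-\ell_n(\vartheta_0),
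\]
and let $\Delta_n=\partial_u\Lambda_n(0)$, $J_n=-\partial_u^2\Lambda_n(0)$ and $J=\diag(\mathcal F_p(\theta_0),1)$. Define also
\[
Z=\Sigma_n(f)^{-1/2}(\X-\mu_0\one)\sim\mathcal N(0,I),\qquad\mathbf e=v_n(f)^{1/2}\Sigma_n(f)^{-1/2}\one,\qquad M(\theta)=A_n(s_\theta/f).
\]
Then $|\mathbf e|=1$ and $M(\theta_0)=I$. For $u=(t,\tau)\in\R^p\times\R$ and $M=M(\theta_0+t/\sqrt n)$,
\begin{equation}\label{eq:Lambda}
\Lambda_n(u)=-\tfrac12\log\det M-\tfrac12(Z-\tau\mathbf e)^\top M^{-1}(Z-\tau\mathbf e)+\tfrac12|Z|^2.
\end{equation}

\begin{proposition}\label{P2}
Under Assumptions~\ref{A1}(1) and~\ref{A1}(3), the following hold.
\begin{enumerate}
\item[(i)] On the event $\{|Z|\le2\sqrt n\}$, whose probability tends to one, all third derivatives of $\Lambda_n$ are bounded by $Cn^{-7/20}$ on the ball $|u|\le n^{1/10}$.
\item[(ii)] $J_n\to J$ in probability.
\item[(iii)] $\Delta_n\to\mathcal N(0,J)$ in law.
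\end{enumerate}
\end{proposition}

\begin{proof}
Take $a$ from Lemma~\ref{L1} and fix $\iota>0$ with $a+60\iota<1$. Let $U$ be a small closed ball around $\theta_0$ on which $|\alpha_X(\xi)-\alpha|\le\iota$. For $\theta\in U$ and any partial derivative in $\theta$ of order $k\le3$, Assumption~\ref{A1}(3) gives $|\partial^ks_\theta|/f\le C|\omega|^{-3\iota}$. This justifies differentiation under the integral, so $\partial^kM(\theta)=A_n(\partial^ks_\theta/f)$. Lemma~\ref{L1} with $q=20$ yields
\begin{equation}\label{eq:op}
\sup_{\theta\in U}\|\partial^kM(\theta)\|\le Cn^{1/20},\qquad k=1,2,3.
\end{equation}

(i) Put $\delta_n=n^{-9/20}$. For $|u|\le n^{1/10}$, \eqref{eq:op} gives
\begin{equation}\label{eq:MI}
\|M-I\|\le C\delta_n|t|\le\tfrac12.
\end{equation}
Thus $\|M^{-1}\|\le2$, and a $k$th derivative of $M$ in $t$ has norm $O(\delta_n^k)$. By the product rule and the identity $\partial M^{-1}=-M^{-1}(\partial M)M^{-1}$, the same bound holds for $M^{-1}$. Since $\partial\log\det M=\Tr(M^{-1}\partial M)$, the third derivatives of $\log\det M$ are $O(n\delta_n^3)$. Finally $|Z-\tau\mathbf e|\le3\sqrt n$. So the derivatives of \eqref{eq:Lambda} of types $ttt$, $tt\tau$, $t\tau\tau$ and $\tau\tau\tau$ are
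\[
O(n\delta_n^3),\qquad O(\sqrt n\,\delta_n^2),\qquad O(\delta_n),\qquad0,
\]
respectively. Each is $O(n^{-7/20})$.

(ii) Let $M_j=\partial_jM(\theta_0)=A_n(\partial_j\log s_{\theta_0})$ and $Q_{jk}=M_jM_k+M_kM_j-\partial_j\partial_kM(\theta_0)$. Differentiating \eqref{eq:Lambda} at $u=0$ gives, for $j,k\le p$,
\begin{gather*}
(J_n)_{jk}=\frac{\Tr(M_jM_k)}{2n}+\frac{Z^\top Q_{jk}Z-\Tr Q_{jk}}{2n},\\
(J_n)_{j,p+1}=\frac{\mathbf e^\top M_jZ}{\sqrt n},\qquad(J_n)_{p+1,p+1}=1.
\end{gather*}
By Lemma~\ref{L2}, $\Tr(M_jM_k)/(2n)\to\mathcal F_p(\theta_0)_{jk}$. The two random terms are centered, with variances at most $\|Q_{jk}\|^2/n$ and $\|M_j\|^2/n$. Both vanish by \eqref{eq:op}.

(iii) Fix $u=(t,\tau)$ and put $Q=n^{-1/2}\sum_jt_jM_j$. Then
\[
u^\top\Delta_n=\tfrac12(Z^\top QZ-\Tr Q)+\tau\mathbf e^\top Z.
\]
We have $\|Q\|\to0$ by \eqref{eq:op}, and $\Tr Q^2\to2t^\top\mathcal F_p(\theta_0)t$ by Lemma~\ref{L2}. Hence
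\begin{align*}
\log\E e^{u^\top\Delta_n}&=-\tfrac12\log\det(I-Q)-\tfrac12\Tr Q+\tfrac12\tau^2\mathbf e^\top(I-Q)^{-1}\mathbf e\\
&=\bigl(\tfrac14\Tr Q^2+\tfrac12\tau^2\bigr)\bigl(1+O(\|Q\|)\bigr)\to\tfrac12u^\top Ju.
\end{align*}
Convergence of the moment generating functions proves (iii).
\end{proof}

Now let $\widehat u=(\widehat t,\widehat\tau)=\Psi_n^{-1}(\widehat\vartheta_n-\vartheta_0)$. With probability tending to one, $|Z|\le2\sqrt n$ and, by Proposition~\ref{P1}, $|\widehat t|\le\log n$. On that event, maximizing \eqref{eq:Lambda} in $\tau$ and using \eqref{eq:MI} with $M=M(\widehat\theta_n)$ gives
\[
|\widehat\tau|=\frac{|\mathbf e^\top M^{-1}Z|}{\mathbf e^\top M^{-1}\mathbf e}\le C\bigl(|\mathbf e^\top Z|+n^{1/20}\log n\bigr).
\]
As $\mathbf e^\top Z$ is standard normal, $|\widehat u|<n^{1/10}$ with probability tending to one. Then $\widehat u$ is an interior maximizer, and Proposition~\ref{P2}(i) gives
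\[
0=\partial_u\Lambda_n(\widehat u)=\Delta_n-J_n\widehat u+O(n^{-7/20}n^{1/5}).
\]
The matrix $J$ is positive definite. By parts (ii) and (iii),
\begin{equation}\label{eq:uhat}
\widehat u=J_n^{-1}1_{\{\det J_n>0\}}\Delta_n+o_\P(1)\to\mathcal N(0,J^{-1})\quad\text{in law}.
\end{equation}
The first $p$ coordinates give Theorem~\ref{T1}.\qed

\subsection{Proof of Theorem~\ref{T2}}

Write $\Phi_n=\Psi_nD_n$ with $D_n=\diag\bigl(I_p,(n^{1-\alpha}v_n(f))^{-1/2}\bigr)$. By Lemma~\ref{L3}, $D_n\to D:=\diag(I_p,\kappa(\theta_0)^{1/2})$. Moreover,
\begin{equation}\label{eq:scale}
\zeta_n=D_n\Delta_n,\qquad\mathcal I_n=D_nJ_nD_n,\qquad\mathcal I(\theta_0)=DJD.
\end{equation}
Since $\Phi_n^{-1}(\widehat\vartheta_n-\vartheta_0)=D_n^{-1}\widehat u$, multiplying \eqref{eq:uhat} by $D_n^{-1}$ proves the theorem.\qed

\subsection{Proof of Theorem~\ref{T3}}

The log-likelihood ratio is $\Lambda_n(D_nu)$. By Proposition~\ref{P2}(i) and \eqref{eq:scale}, it equals $u^\top\zeta_n-\frac12u^\top\mathcal I_nu+o_\P(1)$ uniformly in $|u|\le R$. Parts (ii) and (iii) give $\mathcal I_n\to\mathcal I(\theta_0)$ in probability and $\zeta_n\to\mathcal N(0,\mathcal I(\theta_0))$ in law. Identifiability was not used.\qed

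\section{Some Useful Lemmas}\label{app:B}

We keep the notation $f$, $\alpha$ and $A_n$, but use no result from Appendix~\ref{app:A}. Write $z=e^{i\omega}$, and recall that $2|\omega|/\pi\le|1-z|\le|\omega|$. Assumption~\ref{A1}(3) is in force.

Two classical results are quoted.
\begin{enumerate}
\item[(S)] \citep{GS} If $g\ge0$ and both $g$ and $\log g$ are integrable, then
\[
\frac1n\log\det\Sigma_n(g)\to\frac1{2\pi}\int\log(2\pi g)\dd\omega.
\]
\item[(H)] \citep[Theorem 1]{Hosking} For $|\alpha|<1$, the process with spectral density $w_\alpha=(2\pi)^{-1}|1-z|^{-\alpha}$ has variance $V_\alpha=\Gamma(1-\alpha)/\Gamma(1-\alpha/2)^2$ and partial autocorrelations $\phi_j=\alpha/(2j-\alpha)$, $j\ge1$.
\end{enumerate}

\begin{lemma}\label{L1}
There are $a\in(0,1)$ and $C$ such that $f\le C|\omega|^{-a}$ and the following holds. For all $n$, all $q\ge1$ and all real even $h$ with $\int|h|^q|\omega|^{-a}\dd\omega<\infty$, the eigenvalues $\lambda_1,\dots,\lambda_n$ of $A_n(h)$ satisfy
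\[
\sum_{j=1}^n|\lambda_j|^q\le Cn\int|h|^q|\omega|^{-a}\dd\omega\qquad\text{and}\qquad\max_j|\lambda_j|\le\sup|h|.
\]
\end{lemma}

\begin{proof}
Let $\beta$ be the largest integer multiple of $1/2$ that is strictly less than $1-\alpha$. Then $\beta\ge0$ and $1/2\le\alpha+\beta<1$. Fix $a\in(\alpha+\beta,1)$. Assumption~\ref{A1}(3), with $\iota=\alpha+\beta$ for the lower bound and $\iota=a-\alpha-\beta$ for the upper bound, gives
\begin{equation}\label{eq:sandwich}
c|1-z|^\beta\le f\le C|\omega|^{-a}|1-z|^\beta.
\end{equation}
In particular $f\le C|\omega|^{-a}$.

Let $P\neq0$ be a complex polynomial of degree less than $n$, and put $W=|1-z|^\beta|P(z)|^2$. Then $W^2$ is the modulus of the polynomial $(1-z)^{2\beta}P(z)^4$. This polynomial has at most $4n+2\beta$ coefficients, each of modulus at most $\frac1{2\pi}\int W^2\dd\omega$. Therefore
\[
(\sup W)^2\le Cn\int W^2\dd\omega\le Cn\,(\sup W)\int W\dd\omega,
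\]
that is, $\sup W\le Cn\int W\dd\omega$. Combining this with both sides of \eqref{eq:sandwich}, we get
\begin{equation}\label{eq:nik}
|P(z)|^2f(\omega)\le Cn|\omega|^{-a}\int_{-\pi}^\pi|P(e^{i\nu})|^2f(\nu)\dd\nu,\qquad\omega\ne0.
\end{equation}

Let $y_1,\dots,y_n$ be orthonormal eigenvectors of $A_n(h)$, and let $P_j=P_{x_j}$ with $x_j=\Sigma_n(f)^{-1/2}y_j$. By \eqref{eq:form}, the $P_j$ are orthonormal in $L^2(f\dd\omega)$ and
\[
\lambda_j=\int h\,|P_j|^2f\dd\omega.
\]
This gives $|\lambda_j|\le\sup|h|$. Fix $\omega\ne0$, put $k(\omega)=\sum_j|P_j(z)|^2$, and apply \eqref{eq:nik} to $P=\sum_j\overline{P_j(z)}P_j$. The result is $k(\omega)^2f(\omega)\le Cn|\omega|^{-a}k(\omega)$, so $kf\le Cn|\omega|^{-a}$. Each $|P_j|^2f$ is a probability density. By Jensen's inequality,
\[
\sum_j|\lambda_j|^q\le\int|h|^q\,kf\dd\omega\le Cn\int|h|^q|\omega|^{-a}\dd\omega.\qedhere
\]
\end{proof}

\begin{lemma}\label{L2}
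Let $h_1,h_2$ be real and even with $\int h_i^2|\omega|^{-a}\dd\omega<\infty$, where $a$ is as in Lemma~\ref{L1}. Then
\[
\frac1n\Tr\bigl(A_n(h_1)A_n(h_2)\bigr)\to\frac1{2\pi}\int h_1h_2\dd\omega.
\]
\end{lemma}

\begin{proof}
By polarization we may take $h_1=h_2=h$. Suppose first that $|h|\le R$, and let $0<t\le1/(2R)$. Since $I\pm tA_n(h)=A_n(1\pm th)$, applying (S) to $f$ and to $(1\pm th)f$ gives
\[
\frac1n\sum_j\log(1-t^2\lambda_j^2)=\frac1n\log\frac{\det\Sigma_n((1+th)f)\,\det\Sigma_n((1-th)f)}{\det\Sigma_n(f)^2}\to\frac1{2\pi}\int\log(1-t^2h^2)\dd\omega.
\]
Now $|\lambda_j|\le R$, and $|\log(1-x)+x|\le x^2$ for $0\le x\le1/2$. Dividing by $t^2$, we obtain
\[
\limsup_{n\to\infty}\Bigl|\frac1n\sum_j\lambda_j^2-\frac1{2\pi}\int h^2\dd\omega\Bigr|\le2t^2R^4.
\]
Letting $t\to0$ settles the bounded case.

For general $h$, put $h_R=h1_{\{|h|\le R\}}$. Lemma~\ref{L1} with $q=2$ gives
\[
\sup_n\frac1n\|A_n(h)-A_n(h_R)\|_F^2\le C\int_{|h|>R}h^2|\omega|^{-a}\dd\omega\to0\qquad(R\to\infty).
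\]
Since also $\int h_R^2\dd\omega\to\int h^2\dd\omega$, the triangle inequality for $\|\cdot\|_F$ completes the proof.
\end{proof}

\begin{lemma}[\citealp{Adenstedt}]\label{L3}
Under Assumption~\ref{A3}, $n^{1-\alpha}v_n(f)\to1/\kappa(\theta_0)$.
\end{lemma}

\begin{proof}
We begin with $w_\alpha$ for $|\alpha|<1$. By the Durbin--Levinson recursion, the error in predicting $X_{k+1}$ from $X_1,\dots,X_k$ is a linear form with variance $V_\alpha\prod_{j\le k}(1-\phi_j^2)$ whose coefficients sum to $\prod_{j\le k}(1-\phi_j)$. These errors, for $0\le k<n$, are uncorrelated, so they diagonalize $\Sigma_n(w_\alpha)$. By (H), $(1-\phi_j)/(1+\phi_j)=(j-\alpha)/j$. Hence
\[
\one^\top\Sigma_n(w_\alpha)^{-1}\one=\frac1{V_\alpha}\sum_{k=0}^{n-1}\prod_{j=1}^k\frac{j-\alpha}j=\frac{\Gamma(n+1-\alpha)}{V_\alpha\,\Gamma(2-\alpha)\Gamma(n)},
\]
where the last equality follows by induction on $n$. The two outer expressions are real-analytic in $\alpha$ on $(-\infty,1)$, so they agree on that whole interval. For $w:=2\pi\sigma_0^2c_X(\xi_0)w_\alpha$, Stirling's formula then gives $n^{1-\alpha}v_n(w)\to1/\kappa(\theta_0)$.

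The ratio $\rho=f/w$ tends to $1$ at the origin by Assumption~\ref{A3}. Together with Assumption~\ref{A1}(3), this shows that $\rho$ and $1/\rho$ are bounded. Consequently
\[
S_m:=\sup_{\omega\ne0}\,\max\{\rho(\omega),1/\rho(\omega)\}\cos^{2m}(\omega/2)\to1\qquad(m\to\infty).
\]
By \eqref{eq:form} and \eqref{eq:vn}, $v_n(f)$ is the minimum of $\int|P|^2f\dd\omega$ over real polynomials of degree less than $n$ with $P(1)=1$, and likewise for $w$. Multiplying a minimizer by $((1+z)/2)^m$ shows that, for $n>m$,
\[
S_m^{-1}v_{n+m}(w)\le v_n(f)\le S_mv_{n-m}(w).
\]
Multiply by $n^{1-\alpha}$, let $n\to\infty$, and then let $m\to\infty$.
\end{proof}

\end{document}
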